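\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{NN}[thm]{}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\la}[1]{\langle #1\rangle}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}

\title{Homomorphisms from AH-algebras into Non-simple $C^*$-algebras of Real Rank Zero}
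\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a unital AH-algebra. Let $A$ be a unital $C^*$-algebra of real rank zero and stable rank one whose semigroup of projections is almost unperforated. We classify all unital homomorphisms $\phi:C\to A$ up to approximate unitary equivalence. The invariant consists of the map $\Cu(\phi)$ of Cuntz semigroups and an ideal-related $KL$-class $[\phi]$, and every compatible pair occurs. No injectivity or fullness is required of $\phi$. The algebra $A$ need not be simple, separable, exact or $\mathcal Z$-stable, and it may have elementary subquotients. Lin's theorem on monomorphisms into simple $C^*$-algebras of tracial rank zero is a special case.

We also prove a converse. Suppose that $A$ has real rank zero, stable rank one, torsion-free $K_0$-group and no elementary subquotients. Then the invariant is complete only if the semigroup of projections is almost unperforated.
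\end{abstract}

\section{Introduction}

By an AH-algebra we mean the inductive limit of a sequence of corners of matrix algebras over finite CW complexes. Let $C$ be a unital AH-algebra and let $A$ be a unital separable simple $C^*$-algebra of tracial rank zero. Lin showed in \cite{Lin07} that a unital monomorphism $C\to A$ is determined, up to approximate unitary equivalence, by its class in $KL(C,A)$ and its action on traces. In \cite{Lin09} he found the range of this invariant. It consists of all compatible pairs $(\kappa,\lambda)$ in which $\kappa$ is unital and strictly positive and $\lambda$ takes values in the faithful traces of $C$.

This classification has been carried to simple targets of tracial rank one \cite{Lin17} and to simple $\mathcal Z$-stable targets \cite{NW,Ma,LN}. Following Schafhauser \cite{Sch}, it has been extended to all separable nuclear domains satisfying the UCT \cite{CGSTW}. Recent results for targets which need not be $\mathcal Z$-stable are in \cite{HW,ELN}. These theorems concern \emph{full} maps: the image of each nonzero element generates the target as an ideal.

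When $A$ is not simple, most homomorphisms are not full. For $\mathcal O_\infty$-stable targets this situation is covered by the theory of Kirchberg and Gabe \cite{Ga}. For stably finite targets the results known to us are more restricted. Ciuperca and Elliott \cite{CE} and Robert \cite{Ro} allow any target of stable rank one, but their domains are built from one-dimensional complexes with trivial $K_1$. Dadarlat and Gong \cite{DG} treat AH-algebras of real rank zero on both sides, and Ding and Hadwin \cite{DH} treat von Neumann algebra targets. The Cuntz semigroup is used in \cite{AEL} for planar spectra and simple targets.

Here we keep all AH-algebras as domains and remove both the simplicity of the target and every approximation or absorption hypothesis on it. Denote by $\cR$ the class of $C^*$-algebras $A$ of real rank zero and stable rank one such that
$$
(k+1)[p]\le k[q]\ \text{ implies }\ [p]\le [q]
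$$
for projections $p,q\in A\otimes\mathcal K$ and $k\ge1$. For simple $A$ this says that $K_0(A)$ is weakly unperforated. The class contains the simple algebras of tracial rank zero, the A$\mathbb T$-algebras of real rank zero, the finite von Neumann algebras, and the $\mathcal Z$-stable algebras of real rank zero and stable rank one. It is closed under quotients, products and inductive limits.

Our main result (Theorem \ref{MT}) is that, for every unital AH-algebra $C$ and every unital $A\in\cR$, the map
$$
\Lambda:{\rm Hom}_{au}(C,A)\to KLC(C,A),\qquad \phi\mapsto(\Cu(\phi),[\phi]),
$$
is a bijection. On the left are the approximate unitary equivalence classes of \emph{all} unital homomorphisms. On the right are the compatible pairs formed by a morphism of Cuntz semigroups and an ideal-related $KL$-class (Definition \ref{Dinv}). For $C=C(X)$ with $X\subset\R^d$, the second component reduces to one local index class (Theorem \ref{TX}).

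One would like to drop the unperforation condition as well. We show that the conclusion forces it, provided that $A$ has no elementary subquotients and $K_0(A)$ has no $p$-torsion for infinitely many primes $p$ (Theorem \ref{Tiff}). We do not know whether these two provisos are needed. Real rank zero cannot be omitted, because determinants then enter \cite{NT}.

The proof takes place in an ultrapower. There every homomorphism from $C(X)$ is the sum of a limit of finite dimensional maps and a remainder which is infinitesimal near each point of $X$. Such remainders are classified by a local index with coefficients in ideals of infinitesimal projections. The central step (Lemma \ref{arith}) splits this index into an integral part, read from $K$-theory, and a rational part, read from the Cuntz semigroup.

Several ideas are borrowed. The ideals of infinitesimals are local relatives of the trace-kernel ideal used in \cite{Sch} and of the Cuntz-null sequences of \cite{FL}. Proving a stable uniqueness theorem and then absorbing the added summand is the strategy of \cite{Lin02,DE}. Our stable theorems use the Dirac--dual Dirac method \cite{Ka}. Other debts are noted where they occur.

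\section{Notation}

\begin{NN}\label{facts}
Let $D$ have real rank zero and stable rank one. We often write $p$ for the class of a projection $p$. For $e\in K_0(D)_+$, let $G(e)$ be the order ideal generated by $e$. States of $G(e)$ are normalized at $e$. We use the following standard facts.

(a) $D$ has cancellation, $K_0(D)$ has Riesz interpolation and refinement, and ideals of $D$ correspond to order ideals of $K_0(D)$. For every ideal $I$, the sequence $0\to K_*(I)\to K_*(D)\to K_*(D/I)\to0$ is exact. Hence $K_*$ preserves finite sums and finite intersections of ideals \cite{BP,Z1,LR}.

(b) Each $x\in\Cu(D)$ is the supremum of an increasing sequence of projections, and $x\ll y$ if and only if $x\le p\le y$ for some projection $p$ \cite{CEI}. We identify $x$ with
$$
\{g\in K_0(D): g\le p\le x\text{ for some projection }p\}.
$$
This is an \emph{interval}: a nonempty, upward directed, downward closed set. So $x+g$ makes sense for $g\in K_0(D)$. A relation holds ``modulo $I$'' if it holds over $D/I$.

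(c) For a projection $p$ one has $K_1(pDp)=U(pDp)/U_0(pDp)$ \cite{Ri}. Each element of $U_0(pDp)$ is joined to $p$ by a path of length less than $4$ \cite{Lin93}.

(d) If $0\le p\in G(w)$, refinement gives $w=\sum f_j$ and $p=\sum n_jf_j$ with $f_j\ge0$ and integers $n_j\ge0$. If $0\le p\in\bigcap_{i=1}^mG(w_i)$, then $p$ is a finite sum of positive elements lying below every $w_i$. By interpolation, $p\in G(w)$ for some $w\geq 0$ below every $w_i$.

(e) Let $D\in\cR$ and $g\in G(e)$. If $s(g)>0$ for all states $s$ of $G(e)$, then $g\ge0$. Indeed, write $g=q-p$ with $p,q\in G(e)_+$. Some multiple of $g$ is an order unit of $G(e)$ \cite[Theorem 4.12]{Go}, so $(k+1)p\le kq$ for some $k$.
\end{NN}

\begin{df}\label{Dinv}
Let $C$ be unital and separable, let $A$ be unital of real rank zero and stable rank one, and let $\alpha:\Cu(C)\to\Cu(A)$ be a Cu-morphism in the sense of \cite{CEI}. For an ideal $I$ of $C$, let $\alpha(I)$ be the ideal of $A$ generated by $\alpha(\Cu(I))$. If $Z$ is a second countable locally compact Hausdorff space and $\fa$ is an ideal of $C_0(Z,C)$ with fibers $\fa_z$, put
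$$
\alpha\fa=\{f\in C_0(Z,A): f(z)\in\alpha(\fa_z)\text{ for all }z\}.
$$
Denote by $KL_\alpha(C,A)$ the group of families of homomorphisms
$$
\kappa:K_0(\fa/\fb)\to K_0(\alpha\fa/\alpha\fb),
$$
one for each $Z$ and each pair of ideals $\fb\subset\fa$, with two properties.
\begin{enumerate}
\item[(i)] $\kappa$ commutes with the maps induced by $\gamma\otimes\id$, whenever $\gamma:C_0(Z)\to C_0(Z')$ is a homomorphism and $\gamma\otimes\id$ maps $\fa$ into $\fa'$ and $\fb$ into $\fb'$.
\item[(ii)] $\kappa(\xi\times y)=\xi\times\kappa(y)$ for all $\xi\in K_0(C_0(Z'))$.
\end{enumerate}
The map $\alpha$ induces $\Cu(C/I)\to\Cu(A/\alpha(I))$ \cite{CRS}. We call $(\alpha,\kappa)$ \emph{compatible} if $\alpha(1_C)=1_A$ and, for every ideal $I$, this map agrees on projections with $\kappa:K_0(C/I)\to K_0(A/\alpha(I))$. Denote the set of compatible pairs by $KLC(C,A)$.

For a unital homomorphism $\phi$, the maps $\id\otimes\phi$ define $[\phi]\in KL_{\Cu(\phi)}(C,A)$. The pair $\Lambda(\phi)=(\Cu(\phi),[\phi])$ is compatible and depends only on the approximate unitary equivalence class of $\phi$.
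\end{df}

\begin{NN}\label{ultra}
Until the end of Section 5, $A\in\cR$ is unital, and we identify its ideals with those of $A\otimes\mathcal K$. Let $\omega$ be a free ultrafilter on a countable set, and put $B=(A\otimes\mathcal K)_\omega$. Then $B\in\cR$, and $B_\omega$ is again an algebra of this form. Since $M_n(B)\cong B$, we form direct sums inside $B$. By \ref{facts}(a) and (c),
$$
K_*\Big(\prod\nolimits_\omega I_n\Big)=\prod\nolimits_\omega K_*(I_n)
$$
for ideals $I_n$ of $A\otimes\mathcal K$.

By \emph{reindexing} we mean Kirchberg's $\ep$-test \cite[Lemma A.1]{Ki}: countably many norm relations in bounded variables have a solution in $B$ if each finite set of them has arbitrarily good approximate solutions. The analogous statement holds for inequalities in $K_0(B)$. Cuntz inequalities with a fixed margin survive reindexing. Indeed, for a projection $p$, the relations $p\precsim(y-\eta)_+$ and $y\precsim p$ give $v^*yv\approx p$ and $v^*pv\approx y$, with $\|v\|$ bounded in terms of $\eta$ and $\|y\|$.
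\end{NN}

\begin{NN}\label{tuples}
Fix an even $d\ge2$ and give $\R^d$ the maximum norm. Write $Q(t,r)$ for the open cube of radius $r$ about $t$, and $U_r=\bigcup_{t\in U}Q(t,r)$. Constants in $O(r)$ depend only on $d$. For a family $(p_v)$ indexed by points, put $p(S)=\sum_{v\in S}p_v$.

A \emph{tuple} consists of a projection $p$, its unit, and self-adjoint elements $x_1,\dots,x_d$ under $p$. We write $x\approx_\ep y$ if some partial isometry $u$ from the unit of $x$ onto that of $y$ satisfies $\|ux_iu^*-y_i\|\le\ep$ for all $i$. For $\ep=0$ we write $x\cong y$. A commuting tuple is the same as a homomorphism $\phi$ from $C(X)$ with $X\subset\R^d$ compact. One with finite spectrum is written $\bigoplus vp_v$.

Let $\alpha$ be a Cu-morphism on $\Cu(C(X))$. For a positive matrix function $a$, let $\alpha\la a$ be the image of the class of $a|_X$. For open $U$, put $\alpha\la U=\alpha\la f$, where $f\ge0$ is nonzero exactly on $U$. Then
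$$
\alpha\la{U\cup U'}+\alpha\la{U\cap U'}=\alpha\la U+\alpha\la{U'}.
$$
For $\alpha=\Cu(\phi)$ we write $\phi\la a$ and $\phi\la U$. We abbreviate $(a-t)_+$ to $a_t$.

A tuple $\theta$ in $B$ is \emph{discrete} if it is a norm limit of commuting tuples with finite spectrum. It is then represented by a sequence of such tuples. Rounding their eigenvalues gives a \emph{$\dt$-partition} of $\theta$. This is a finite family of orthogonal projections $p_v$ ($v\in\dt\Z^d$), commuting with $\theta$, such that $\theta\approx_\dt\bigoplus vp_v$ and
$$
p(S)\le\theta\la{S_\dt},\qquad \theta\la U\le p(U_\dt).
$$
\end{NN}

\begin{NN}\label{index}
A \emph{system of ideals} in $D$ is an increasing map $I$ from open subsets of $\R^d$ to ideals of $D$ which vanishes off some compact set. Put
$$
E_r(I)=\{f\in C_0(\R^d,D): f(t)\in I(Q(t,r))\text{ for all }t\}.
$$
A family $\bJ=(J_v)_{v\in V}$ of ideals, with $V\subset\R^d$ finite, gives the system $\bJ(U)=\sum_{v\in U}J_v$. In this case $E_r(\bJ)=\sum_vC_0(Q(v,r))\otimes J_v$.

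Let $b$ denote the Bott class of an open cube or of $\R^d$. Put
$$
\fa_r=C_0(\{(t,x)\in\R^d\times X:|t-x|<r\}),
$$
and let $\beta_r\in K_0(\fa_r)$ be the Bott class in the variable $t-x$. We say that $\phi$ is \emph{carried by} $I$ if $\phi(C_0(U))\subset I(U)$ for all $U$. Its \emph{local index} is then
$$
\ind\phi=(\id\otimes\phi)_*(\beta_r)\in K_0(E_r(I)).
$$
These classes are compatible as $r$ varies, and we use the same symbol for their images in larger algebras. If only $\phi(C_0(U))\subset I(U_s)$, the index is defined for $r>s$. If $I$ is a system in $A$ and $\phi$ is a tuple in $B$ carried by $U\mapsto I(U)_\omega$, then $\id\otimes\phi$ maps $\fa_r$ into $E_r(I)_\omega$. Thus $\ind\phi$ is also defined in $\prod_\omega K_0(E_r(I))$.

The faces of the cubes $Q(v,r)$, $v\in V$, span hyperplanes which cut $\R^d$ into finitely many cells. The fibers of $E_r(\bJ)$ are constant on each cell. So \ref{ultra} and the five lemma give
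\begin{equation}\label{prod}
K_*\Big(E_r\big((\textstyle\prod_\omega I_{v,n})_v\big)\Big)=\prod\nolimits_\omega K_*\big(E_r((I_{v,n})_v)\big).
\end{equation}

Let $E$ be an ideal of $C_0(\R^d,D)$ which, modulo an ideal $P$ of $D$, is supported in an open set $W$. Let $\xi$ be a vector bundle on $W$, regarded as a projection-valued function. Multiplication by $\xi$, followed by Bott periodicity, gives a natural pairing
$$
\la{z,\xi}\in K_0(D/P),\qquad z\in K_0(E).
$$
If $F\subset X$ is closed and $F_r\subset W$, the straight line from $t$ to $x$ shows that
\begin{equation}\label{thom}
\xi\cdot\beta_r=b\times[\xi|_F]\quad\text{in }K_0(C_0(\R^d\times F)).
\end{equation}
Hence, if $\phi$ has spectrum in $F$ modulo $P$,
\begin{equation}\label{pair}
\la{\ind\phi,\xi}=\phi_*(\xi|_F)\quad\text{in }K_0(D/P).
\end{equation}
\end{NN}

\begin{NN}\label{voic}
Let $\Sp=\R^d\cup\{\infty\}$. There are asymptotically multiplicative unital completely positive maps $\pi_m:C(\Sp)\to M_{N_m}$ which send $b$ to $1\in\Z$. They come from Voiculescu's almost commuting unitaries \cite{Lo}, by taking tensor powers and composing with a map $\mathbb T^d\to\Sp$ of degree $\pm1$.
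\end{NN}

\section{Infinitesimal ideals}

We start with three facts about ordered groups. The second is a familiar property of refinement monoids. The third is a marriage lemma; for weakly unperforated groups compare \cite[Section 3]{HL}.

\begin{lem}\label{order}
Let $G$ be a directed abelian group with Riesz interpolation.
\begin{enumerate}
\item Let $\Gamma\subset G$ be finite with $0\in\Gamma$. Suppose that every sum of $K$ elements of $\Gamma$, repetitions allowed, is at most $e$. Then there is $w\ge\Gamma$ with $Kw\le e$.
\item If $w,e,e'\ge0$ and $2Kw\le e+e'$, then $w=w'+w''$ with $w',w''\ge0$, $Kw'\le e$ and $Kw''\le e'$.
\item Let $(a_v)$ and $(b_w)$ be finite families in $G_+$, and let $\Gamma$ be a relation between the index sets such that $a(S)\le b(\Gamma S)$ for all $S$. Then there are $c_{vw}\ge0$, vanishing off $\Gamma$, with $\sum_wc_{vw}=a_v$ and $\sum_vc_{vw}\le b_w$.
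\end{enumerate}
\end{lem}

\begin{proof}
(1) By interpolation, choose successively $w_1,\dots,w_K\ge\Gamma$ such that $w_1+\dots+w_j$ plus any sum of $K-j$ elements of $\Gamma$ is at most $e$. Then choose $w$ between $\Gamma$ and the $w_j$.

(2) For $1\le i\le2K$, write $w=w_i'+w_i''$ with positive terms, $\sum w_i'\le e$ and $\sum w_i''\le e'$. Take a common refinement $w=\sum_Sw_S$ with $w_i'=\sum_{S\ni i}w_S$. Put $w'=\sum_{|S|\ge K}w_S$.

(3) We use induction on $|\Gamma|$, the empty case being clear. Remove a pair $(v,w)$ from $\Gamma$ to get $\Gamma'$. Consider the lower bounds
$$
0,\qquad a(S)-b(\Gamma'S)\quad(v\in S,\ w\notin\Gamma'S)
$$
and the upper bounds
$$
a_v,\qquad b_w,\qquad b(\Gamma'T)-a(T)\quad(v\notin T,\ w\in\Gamma'T).
$$
Each lower bound is at most each upper bound. This follows from the hypothesis for $S\setminus\{v\}$, $S$ and $T$, and from
$$
a(S\cup T)+a(S\cap T)\le b(\Gamma'S\cup\Gamma'T)+b(\Gamma'S\cap\Gamma'T).
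$$
Choose $c_{vw}$ between them and subtract it from $a_v$ and $b_w$. The hypothesis now holds for $\Gamma'$.
\end{proof}

\begin{df}
For $e\in K_0(B)_+$, let $N(e)$ be the ideal of $B$ generated by the projections $w$ such that $Kw\le e$ for all $K$. For $x\in\Cu(A)$, let $T_K(x)$ be the ideal of $A\otimes\mathcal K$ generated by the projections $w$ with $Kw\le x$. For $e\in K_0(A)_+$ put
$$
\wh N(e)=\bigcap_KT_K(e)_\omega\supset N(e).
$$
\end{df}

\begin{lem}\label{inf}
Let $e,e'\in K_0(B)_+$.
\begin{enumerate}
\item $K_0(N(e))$ consists of the elements of $G(e)$ on which all states vanish. Each of them is at most $e$.
\item $N(e)\subset N(e')$ if $e\in G(e')$, and $N(e+e')=N(e)+N(e')$.
\item $K_0(B/N(e))$ has interpolation for countable sets. If $g$ lies in this group and $Kg\le Me$ for a fixed $M$ and all $K\ge1$, then $g\le0$.
\end{enumerate}
Now let $e,e',e_1,\dots,e_l\in K_0(A)_+$.
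\begin{enumerate}
\setcounter{enumi}{3}
\item $\wh N(e+e')=\wh N(e)+\wh N(e')$ and $K_1(\wh N(e))=K_1(N(e))$. The group $K_0(\wh N(e)/N(e))$ is torsion-free.
\item $K_0(\bigcap_i\wh N(e_i))/K_0(\bigcap_iN(e_i))$ is divisible.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G_0\subset G(e)$ be the common kernel of the states. Its elements are at most $e$, by \ref{facts}(e). By \ref{order}(1) and reindexing, any countable subset of $G_0$ has an upper bound $w\ge0$ with $Kw\le e$ for all $K$. Every such $w$ lies in $G_0$. Thus $G_0$ is an order ideal, and (1) follows. The first part of (2) follows by restricting states, and the second from \ref{order}(2) and reindexing.

For (3), lift countably many inequalities to $K_0(B)$, bound all the errors by one element of $G_0$, interpolate and reindex. A lift of $g$ satisfies $Kg\le(M+1)e$ for all $K$. By \ref{order}(1) and reindexing, it lies below some $w\ge0$ with $Kw\le(M+1)e$ for all $K$. This $w$ is in $G_0$.

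For a projection $w=(w_n)\in N(e)$, let $\wh w\subset\wh N(e)$ be the ultraproduct of the ideals generated by the $w_n$. We claim that every projection $(p_n)\in\wh N(e)$ lies in some $\wh w$. Choose $K_n\to\infty$ along $\omega$ with $p_n\in T_{K_n}(e)$. Then $p_n$ is in the ideal generated by finitely many projections $y$ with $K_ny\le e$. By \ref{facts}(e) and \ref{order}(1), these have an upper bound $w_n$ with $(K_n-1)w_n\le e$. This proves the claim.

Additivity of $\wh N$ now follows from (2). By \ref{facts}(c) we have $K_1(wBw)=K_1(\wh w)$, which gives the statement on $K_1$. Suppose $g=(g_n)\in K_0(\wh w)$ and $mg\in K_0(N(e))$ with $m\geq1$. Enlarge $w$ so that $-w\le mg\le w$. Applying \ref{facts}(e) in $G(w_n)$ gives $-2w_n\le g_n\le2w_n$. Hence $g\in K_0(N(e))$, and (4) holds.

Finally, let $p$ be a projection in $\bigcap_i\wh N(e_i)$. By the claim and \ref{facts}(d), $p\in\wh w$ for some $w\in\bigcap_iN(e_i)$. Dividing the integers $n_j$ of \ref{facts}(d) by $m$ gives $p_n=mq_n+r_n$ with $0\le q_n\le p_n$ and $0\le r_n\le mw_n$. This proves (5).
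\end{proof}

The next lemma measures the difference between two Cu-morphisms which agree on open sets.

\begin{lem}\label{delta}
Let $\alpha,\alpha':\Cu(C(X))\to\Cu(B)$ be Cu-morphisms with $\alpha\la W=\alpha'\la W$ for all open $W$. Let $U$ be open, let $\alpha\la U\le e\in K_0(B)_+$, and let $\xi$ be a vector bundle on $F=X\setminus U$. Denote by $\cA(\xi)$ the set of positive matrix functions on $X$ which have locally constant rank near $F$ and whose range over $F$ is isomorphic to $\xi$. Then there is $\Delta(\xi)\in K_0(B/N(e))$ such that
$$
\alpha\la a=\alpha'\la a+\Delta(\xi)\quad\text{modulo }N(e)
$$
for all $a\in\cA(\xi)$. This equation for a single $a$ determines $\Delta(\xi)$.
\end{lem}

\begin{proof}
Let $s$ be a state of $G(e)$. The maps $s\circ\alpha$ and $s\circ\alpha'$ are functionals on $\Cu(C_0(U\cap X))$, so they integrate the rank against finite measures \cite{ERS}. These measures agree on open sets, hence coincide. Let $a$ vanish on $F$ and let $p\le\alpha\la a$. Choose $\eta>0$ and a projection $p'$ with $p\le\alpha\la{a_\eta}$ and $\alpha'\la{a_\eta}\le p'\le\alpha'\la a$. Then $s(p)\le s(p')$ for all $s$, so $K(p-p')\le e$ for all $K$. By \ref{inf}(3) and symmetry, $\alpha\la a=\alpha'\la a$ modulo $N(e)$.

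From now on we work modulo $N(e)$. Let $a,a'\in\cA(\xi)$, and let $f\ge0$ be nonzero exactly on $U$. Choose a unitary isomorphism $u$ between the ranges of $a$ and $a'$ near $F$. Choose $c:X\to[0,1]$, equal to $1$ near $F$ and supported where $u$ is defined, and put $c'=(1-c^2)^{1/2}$. The isomorphism of Hilbert modules $(y,y')\mapsto(cuy+c'y',\,c'y-cu^*y')$ shows that
\begin{equation}\label{rot}
a\oplus fa'\sim a'\oplus fa.
\end{equation}
Apply $\alpha$ and $\alpha'$, and use the first paragraph. With $x=\alpha\la{fa\oplus fa'}$ we get
$$
\alpha\la a+\alpha'\la{a'}+x=\alpha\la{a'}+\alpha'\la a+x,\qquad 0\le x\le Me,
$$
for some $M$. For projections, $p+x\le p'+x$ implies $K(p-p')\le Me$ for all $K$, and hence $p\le p'$. Now $a_\eta,a'_\eta\in\cA(\xi)$ for small $\eta$. Apply the last display to these functions, insert projections by \ref{facts}(b), and let $\eta\to0$. We obtain
\begin{equation}\label{swap}
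\alpha\la a+\alpha'\la{a'}=\alpha\la{a'}+\alpha'\la a\qquad(a,a'\in\cA(\xi)).
\end{equation}

For large $k$ choose projections with $\alpha\la{a_{1/k}}\le p_k\le\alpha\la{a_{1/(k+1)}}$, and choose $p_k'$ likewise for $\alpha'$. By \eqref{swap},
$$
p_k-p'_{k+1}\le p_{j+1}-p_j'\quad\text{for all }j,k.
$$
Any $g$ between the two sides satisfies $\alpha\la a=\alpha'\la a+g$. The inequality remains true when its two sides are formed from two different elements of $\cA(\xi)$. So by \ref{inf}(3), one $g$ serves any two given elements.

It remains to see that $g$ is unique for each $a$. By \eqref{rot} with $a'=a_\eta$, there are a projection $p$ and an integer $M$ with $p\le\alpha'\la a\le p+Me$. If $\alpha'\la a+h=\alpha'\la a$, then $Kh\le Me$ for all $K\in\Z$. Hence $h=0$.
\end{proof}

\begin{NN}\label{types}
Let $\bJ=(J_v)_{v\in V}$ be a finite family of ideals in an algebra $D$ as in \ref{facts}. For $S\subset V$ put
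$$
J_S=\bigcap_{v\in S}J_v,\qquad P_S=\sum_{v\notin S}J_v,\qquad D_S=J_S/(J_S\cap P_S),
$$
with $J_\emptyset=D$. Then $D_S$ is an ideal of $D/P_S$. Its primitive ideals correspond to the primitive ideals $\fp$ of $D$ of \emph{type} $S$, meaning that $S=\{v:J_v\not\subset\fp\}$. List the sets $S$ by decreasing cardinality. The partial sums of the $J_S$ then filter $D$, with subquotients $D_S$. If $V\subset\R^d$, the induced filtration of $E=E_r(\bJ)$ has subquotients $C_0(S_r)\otimes D_S$.

A subscript $\Q$ denotes the tensor product with $\Q$. The \emph{even part} of $K_0(E)_\Q$ is the span of the products $K_0(C_0(S_r))\times K_0(J_S)$. The \emph{odd part} is the span of the products $K_1(C_0(S_r))\times K_1(J_S)$.

Let $K^0(S_r)$ be the Grothendieck group of vector bundles on $S_r$. A family of homomorphisms $\Delta_S:K^0(S_r)\to K_0(D/P_S)$ is \emph{coherent} if $\Delta_S(\xi)=\Delta_T(\xi|_{T_r})$ modulo $P_T$ whenever $T\subset S$. Each $z\in K_0(E)$ gives a coherent family $\la{z,\cdot}$.
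\end{NN}

\begin{lem}\label{rat}
In this situation, $K_*(E)_\Q$ is spanned by the products $K_*(C_0(S_r))\times K_*(J_S)$, and $K_0(E)_\Q$ is the direct sum of its even and odd parts. The pairing vanishes on the odd part. It maps the even part isomorphically onto the coherent families with values in the groups $K_0(D/P_S)_\Q$.
\end{lem}

\begin{proof}
By \ref{facts}(a), there are subspaces $G_i^S\subset K_i(J_S)_\Q$ mapping isomorphically onto $K_i(D_S)_\Q$. Then
$$
K_i(J_S)_\Q=\bigoplus_{T\supset S}G_i^T,\qquad K_i(D/P_S)_\Q=\bigoplus_{T\subset S}G_i^T.
$$
By the K\"unneth formula, the rational $K$-theory of each subquotient of $E$ is spanned by products, and these lift to $C_0(S_r)\otimes J_S$. Therefore
\begin{equation}\label{split}
K_*(E)_\Q=\bigoplus_SK_*(C_0(S_r))\otimes G_*^S.
\end{equation}
This gives the first two assertions. The odd part pairs to zero because $K_1(C_0(\R^d))=0$.

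A rational coherent family has the form $\Delta_S(\xi)=\sum_{T\subset S}\Delta^T(\xi|_{T_r})$, for unique and arbitrary homomorphisms $\Delta^T:K^0(T_r)\to G_0^T$. The open set $T_r$ has the homotopy type of a finite complex. By the Chern character and Poincar\'e duality, $K_0(C_0(T_r))_\Q$ and $K^0(T_r)_\Q$ are finite dimensional spaces in duality. So the maps $\Delta^T$ correspond exactly to the elements of $K_0(C_0(T_r))\otimes G_0^T$.
\end{proof}

\begin{lem}\label{arith}
Let $V\subset\R^d$ be finite, let $e_v\in K_0(A)_+$ for $v\in V$, and put $e_S=\sum_{v\notin S}e_v$. Put
$$
E=E_r((N(e_v))_v),\qquad \wh E=E_r((\wh N(e_v))_v).
$$
Send $z\in K_0(E)$ to its image $\wh z\in K_0(\wh E)$ together with the family $\la{z,\cdot}$. This is a bijection onto the set of pairs $(\wh z,\Delta)$ such that the maps $\Delta_S:K^0(S_r)\to K_0(B/N(e_S))$ are coherent and $\Delta_S=\la{\wh z,\cdot}$ modulo $\wh N(e_S)$.
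\end{lem}

\begin{proof}
By \ref{inf}(4) and (5), the groups $K_*(\wh N(e)/N(e))$ are $\Q$-vector spaces. Filtering by the cells of \ref{index}, we see that the same holds for $K_*(\wh E/E)$.

Let $H\subset K_1(\wh E/E)$ be generated by the images of the products in \ref{rat}. A product with a $K_1$ coefficient comes from $E$, by \ref{inf}(4). A product with a $K_0$ coefficient is divisible modulo products from $E$, by \ref{inf}(5). So $H$ is a subspace. By \ref{rat}, the image of $K_1(\wh E)$ is torsion modulo $H$, and therefore equals $H$.

The six-term sequence now shows that $K_0(E)\to K_0(\wh E)$ has uniquely divisible kernel and torsion-free cokernel. It follows that $K_0(E)$ is the pullback of
$$
K_0(\wh E)\longrightarrow K_0(\wh E)_\Q\longleftarrow K_0(E)_\Q.
$$
By \ref{inf}(4), the same spaces $G_1^S$ can be used in \eqref{split} for $E$ and for $\wh E$. So the odd parts correspond isomorphically. Together with \ref{rat}, this gives injectivity.

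Given $(\wh z,\Delta)$, form the element of $K_0(E)_\Q$ whose even part is given by $\Delta$ and whose odd part is that of $\wh z$. By \ref{rat} for $\wh E$, it agrees with $\wh z$ in $K_0(\wh E)_\Q$. The pullback yields $z\in K_0(E)$. Each difference $\la{z,\xi}-\Delta_S(\xi)$ is a torsion element of $K_0(\wh N(e_S)/N(e_S))$, so it vanishes by \ref{inf}(4).
\end{proof}

\begin{NN}\label{grid}
Until the end of Section 5, fix a compact set $X\subset\R^d$ and a Cu-morphism $\alpha:\Cu(C(X))\to\Cu(A)$ with $\alpha(1)=1$. We also regard $\alpha$ as a map into $\Cu(B)$. We use three systems of ideals:
\begin{itemize}
\item $I(U)$ is the ideal of $A\otimes\mathcal K$ generated by $\alpha\la U$;
\item $T_K(U)=T_K(\alpha\la U)$;
\item $J(U)$ is the closed sum in $B$ of the ideals $N(e)$ with $e\le\alpha\la U$.
\end{itemize}
Both $I$ and $J$ take unions to sums, and $J(U)\subset T_K(U)_\omega$. By \ref{facts}(d),
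\begin{equation}\label{cap}
I(U^1)\cap\dots\cap I(U^K)\subset T_K(U)\quad\text{for disjoint open sets }U^1,\dots,U^K\subset U.
\end{equation}

The \emph{$r$-grid} consists of the following data. Let $V=r\Z^d\cap X_{2r}$, and choose $e_v\in K_0(A)_+$ with
$$
\alpha\la{Q(v,2r)}\le e_v\le\alpha\la{Q(v,3r)}.
$$
Let $e_S$, $E$ and $\wh E$ be as in \ref{arith}. Put $U_S=(V\setminus S)_{2r}$ and $F_S=X\setminus U_S$. Then $\alpha\la{U_S}\le e_S$ and $(F_S)_r\subset S_r$. Moreover,
$$
E_r(J)\subset E\subset E_{4r}(J),\qquad E_r(T_K)\subset E_r((T_K(e_v))_v).
$$
\end{NN}

If $A$ has no elementary subquotients, then $T_K=I$. The next lemma compares these two systems in general. Its proof merges boxes as in bootstrap percolation \cite{AL}.

Call $y\in K_0(E_\dt(I))$ \emph{balanced} if $\la{y,\xi}=0$ for all $P$ and $W$ as in \ref{index}, whenever $\xi$ is the characteristic function of a clopen subset of $W$.

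\begin{lem}\label{thick}
For any $K$ and $r>0$, there is $\dt\in(0,r)$ satisfying the following.
\begin{enumerate}
\item An element of $K_0(E_\dt(T_K))$ which vanishes in $K_0(E_\dt(I))$ vanishes in $K_0(E_r(T_K))$.
\item The image in $K_0(E_r(I))$ of a balanced element of $K_0(E_\dt(I))$ comes from $K_0(E_r(T_K))$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\ep=r/10$ and $\dt=\ep/(100K)$. We apply \ref{types} to the finite family formed by the ideals $I(Q(v,2\dt))$ and $T_K(Q(v,2\dt))$, where $v\in\dt\Z^d\cap X_{2\dt}$. For a primitive ideal $\fp$, call a cube $Q=Q(v,2\dt)$ \emph{present} if $I(Q)\not\subset\fp$, and \emph{marked} if $T_K(Q)\not\subset\fp$.

Start with the present cubes. Whenever two boxes of the family intersect, add the smallest axis-parallel open box containing both, provided its diameter is at most $\ep$. Let $W^1(\fp)$ be the union of all boxes so obtained. Let $W^0(\fp)$ be the union of those components of $W^1(\fp)$ which have diameter greater than $\ep$ or contain a marked cube. Every other component is a box. Both sets depend only on the type of $\fp$ and increase with it. So $\{(t,\fp):t\in W^j(\fp)\}$ is open and defines an ideal $E^j$ of $C_0(\R^d,A)$. Clearly
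$$
E_\dt(I)\subset E^1\subset E_r(I),\qquad E_\dt(T_K)\subset E^0.
$$

We check that $E^0\subset E_r(T_K)$. Let $t\in W^0(\fp)$. If the component of $t$ has diameter at most $\ep$, then $Q(t,r)$ contains a marked cube. Otherwise $W^1(\fp)$ contains a path from $t$ to the boundary of $Q(t,\ep/2)$. By induction, each coordinate projection of one of our boxes is covered by the projections of the present cubes inside it. So the present cubes in $Q(t,2\ep)$ cover an interval of length $\ep/2$ in some coordinate. Hence $K$ of them are disjoint, and we can apply \eqref{cap}, since $\fp$ is prime. In both cases $T_K(Q(t,r))\not\subset\fp$, as required.

The filtration by types of $E^1/E^0$ has subquotients $\bigoplus_RC_0(R)\otimes A_S$. Here $R$ runs over the components of $W^1\setminus W^0$ for the type $S$, all of which are boxes. Every class in $K_*(C_0(R)\otimes A_S)$ lifts to $C_0(R)\otimes J_S\subset E^1$. Thus $K_*(E^1)\to K_*(E^1/E^0)$ is onto, and $K_0(E^0)\to K_0(E^1)$ is injective. This proves (1).

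Suppose that $y$ has nonzero image in $K_0(E^1/E^0)$. Lift this image to the earliest possible step of the filtration. The lift has a nonzero component in some
$$
K_0(C_0(R)\otimes A_S)=K_0(A_S)\subset K_0(A/P_S).
$$
That component is $\la{y,\chi_R}$, so $y$ is not balanced. This proves (2).
\end{proof}

\section{Approximate unitary equivalence}

We first prove a stable uniqueness theorem which keeps track of ideals.

\begin{lem}\label{SU}
Let $\rho$ and $\rho'$ be commuting tuples in $B$ carried by $J$, with $\ind\rho=\ind\rho'$ in $K_0(E_r(J))$. Then there is a tuple $\sigma=\bigoplus vq_v$ with finite spectrum, where $q_v\in J(Q(v,2r))$, such that
$$
\rho\oplus\sigma\approx_{O(r)}\rho'\oplus\sigma.
$$
\end{lem}

\begin{proof}
Write $x,x'$ for the two tuples. We work with matrices over $C(\Sp,\widetilde B)$, and write $\equiv$ for congruence modulo $E_r(J)$. Let $t$ also denote a continuous map $\Sp\to\R^d$ which is the identity on the support of $E_r(J)$. Choose a projection $\beta\in M_k(C(\Sp))$, equal to a constant $\beta_\infty$ off $Q(0,r/2)$, with $[\beta]-[\beta_\infty]=b$. Put $p=\beta(\cdot-x)$ and $p_\infty=\beta_\infty\otimes\rho(1)$, and define $p',p'_\infty$ likewise. The two indices are the relative classes of the pairs $(p,p_\infty)$ and $(p',p'_\infty)$.

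Since they are equal, there are an integer $m$ and a unitary $\equiv1$ which conjugates $p\oplus p'_\infty\oplus1_m\oplus0_m$ to
$$
R=p_\infty\oplus p'\oplus1_m\oplus0_m.
$$
This unitary commutes with $t$. Next, consider the rotation through an angle depending on $t-x$, equal to $\pi/2$ on $Q(0,r/2)$ and to $0$ off $Q(0,r)$. It is a unitary $\equiv1$ which conjugates $p\oplus p_\infty$ to $p_\infty\oplus p$ and commutes with $x\oplus t$ to within $2r$. There is a similar rotation for $x'$.

Combining these three unitaries, we get a unitary $\equiv1$ which conjugates $p\oplus p'_\infty\oplus R$ to $p_\infty\oplus p'\oplus R$ and commutes with $x\oplus x'\oplus t$ to within $O(r)$. Restrict it to the first projection and add the identity on $1-R$. The result is a partial isometry $u$ from $p\oplus p'_\infty\oplus1$ onto $p_\infty\oplus p'\oplus1$. It satisfies the same commutator estimate, and $u\equiv u^*u$.

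Choose finitely many $f_v\ge0$ ($v\in r\Z^d$), supported in $Q(v,r)$, with $\sum f_v^2=1$ on the range of $t$. The column $Y=(f_v(t))_v$ is an isometry. It satisfies $\|\Theta Y-Yt\|\le r$, where $\Theta=\diag(v)$. Transport $u$ by $Y$ in the third summand, and add the identity on $1-YY^*$. We get a partial isometry $u_1$ which commutes with $x\oplus x'\oplus\Theta$ to within $O(r)$.

The entries of $u_1-u_1^*u_1$ in the rows and columns belonging to $v$ lie in $C(\Sp,J(Q(v,2r)))$. Choose projections $q_v^0$ in matrices over $J(Q(v,2r))$ which act almost as units on these entries. Then $1\oplus1\oplus\diag(q_v^0)$ commutes with $u_1$ as closely as we wish. Cutting down by it gives, with $\sigma_0=\bigoplus vq_v^0$,
$$
px\oplus p'_\infty x'\oplus\sigma_0\approx_{O(r)}p_\infty x\oplus p'x'\oplus\sigma_0\quad\text{over }C(\Sp,B).
$$

The homotopy $\beta(\cdot-\lambda x)$, $0\le\lambda\le1$, lies in $M_k(C(\Sp)\otimes C^*(x,\rho(1)))$. Hence $px\cong\beta\otimes x$, and likewise $p'x'\cong\beta\otimes x'$. Now apply $\pi_n\otimes\id_B$ from \ref{voic} for a large $n$. For some multiplicities $l$ and $N$ we obtain
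$$
x^{\oplus(l+1)}\oplus(x')^{\oplus l}\oplus\sigma_0^{\oplus N}\approx_{O(r)}x^{\oplus l}\oplus(x')^{\oplus(l+1)}\oplus\sigma_0^{\oplus N}.
$$

Finally, the column $(\rho(f_v))_v$ intertwines $x$ and $\Theta$ to within $r$. Its $v$-th entry almost lies under a projection $h_v\in J(Q(v,r))$. So $x\oplus y\approx_{O(r)}\bigoplus vh_v$ for some tuple $y$, and there is a similar $y'$ for $x'$. Adding $l$ copies of $y\oplus y'$ to both sides completes the proof.
\end{proof}

\begin{lem}\label{dec}
Let $\phi$ be a commuting tuple in $B$ with $\phi\la U=\alpha\la U$ for all open $U$. Then $\phi=\theta\oplus\rho$, where $\theta$ is discrete, $\alpha\la U\le7^d\,\theta\la U$ for all $U$, and $\rho$ is carried by $J$.
\end{lem}

\begin{proof}
We first show that any commuting tuple $\psi=(x_i)$ in $B$ has a discrete summand $\theta$ with $\psi\la U\le7^d\,\theta\la U$ for all $U$.

Fix $\dt>0$. For $v\in\dt\Z^d$, let $H_v$ be the hereditary subalgebra generated by $\psi(C_0(Q(v,2\dt)))$. Choose projections $p_v\in H_v$ with $\psi\la{Q(v,\dt)}\le p_v$. Only finitely many are nonzero, and $H_vH_w=0$ if $|v-w|\ge4\dt$.

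Order the indices and define projections $q_v\le p_v$ inductively. Put $a=p_v(\sum_{w<v}q_w)p_v$. Choose a projection $h\in\overline{aBa}$ which is almost a unit for $a$, and put $q_v=p_v-h$. The $q_v$ are then as close to orthogonal as we wish. Since $h\precsim a$,
$$
[p_v]\le\sum_{|w-v|<4\dt}[q_w].
$$
The element $(x_i-v_i)q_v$ lies in $H_v$ and has norm at most $2\dt$. Splitting the sum over the $4^d$ cosets of $4\dt\Z^d$ gives $\|\sum_v(x_i-v_i)q_v\|=O(\dt)$.

Perturb the $q_v$ to be orthogonal, and put $\theta_\dt=\bigoplus vq_v$. Its unit commutes with $\psi$ to within $O(\dt)$, the compression of $\psi$ is within $O(\dt)$ of $\theta_\dt$, and
$$
\psi\la U\le p(U_\dt)\le7^d\,\theta_\dt\la{U_{5\dt}}.
$$
Reindexing with $\dt\to0$ gives the required summand.

Apply this to $\phi$, then to the complement, and so on. We get $\phi=\theta_1\oplus\dots\oplus\theta_m\oplus\rho_m$ with $\rho_m\la U\le7^d\,\theta_j\la U$ for each $j\le m$. Hence
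$$
m\,\rho_m\la U\le7^d\alpha\la U.
$$
Reindex with $m\to\infty$, keeping $\theta_1$ inside the discrete part. The remainder satisfies $K\rho\la U\le7^d\alpha\la U$ for all $K$ and $U$.

A projection $w\le\rho\la U$ lies below $\rho\la{U'}$ for some $U'\Subset U$. Choose $e$ with $\alpha\la{U'}\le e\le\alpha\la U$. Then $w\in N(e)\subset J(U)$, by \ref{inf}(1).
\end{proof}

\begin{lem}\label{common}
Let $\phi$ and $\psi$ be commuting tuples in $B$ with $\phi\la U=\psi\la U=\alpha\la U$ for all open $U$. Then
$$
\phi\cong\theta\oplus\rho,\qquad\psi\cong\theta\oplus\rho',
$$
where $\theta$ is discrete, $\alpha\la U\le2\cdot7^d\,\theta\la U$ for all $U$, and $\rho,\rho'$ are carried by $J$.
\end{lem}

\begin{proof}
Write $\phi=\theta_1\oplus\rho_1$ and $\psi=\theta_2\oplus\rho_2$ as in \ref{dec}. Let $(a_v)$ and $(b_w)$ be $\dt$-partitions of $\theta_1$ and $\theta_2$. Choose projections $h_v$ with
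$$
\rho_2\la{Q(v,\dt)}\le h_v\le\rho_2\la{Q(v,2\dt)}.
$$
Since $\alpha\la U\le7^d\,b(U_\dt)$, we have $h_v\in\sum_{|w-v|<3\dt}N(b_w)$. So there are projections $n_w\in N(b_w)$ with $h(S)\le n(S_{3\dt})$ for all $S$. Then
$$
a(S)\le\psi\la{S_\dt}\le b(S_{3\dt})+n(S_{3\dt}).
$$
By \ref{order}(3), $\theta_1\approx_{O(\dt)}\bigoplus wc_w$ for some projections $c_w\le b_w+n_w$.

Write $c_w=c_w^1+c_w^2$ with $0\le c_w^1\le b_w$ and $0\le c_w^2\le n_w\le b_w$. Interpolate to get $c_w^1,c_w^2\le c'_w\le c_w,b_w$. Then $c_w\le2c'_w$ and $c_w-c'_w\le n_w$. Put
$$
\theta_\dt=\bigoplus wc'_w,\qquad\sigma_\dt=\bigoplus w(c_w-c'_w),\qquad\sigma'_\dt=\bigoplus w(b_w-c'_w).
$$
We have $\theta_1\approx_{O(\dt)}\theta_\dt\oplus\sigma_\dt$ and $\theta_2\approx_{O(\dt)}\theta_\dt\oplus\sigma'_\dt$. Moreover,
$$
\theta_1\la U\le2\,\theta_\dt\la{U_{4\dt}},\qquad K\sigma_\dt\la U\le\alpha\la{U_\dt}\quad\text{for all }K.
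$$
Reindexing gives $\theta_1\cong\theta\oplus\sigma$ and $\theta_2\cong\theta\oplus\sigma'$, with $\theta$ as required and $\sigma$ carried by $J$. Put $\rho=\rho_1\oplus\sigma$ and $\rho'=\rho_2\oplus\sigma'$.

To see that $\rho'$ is carried by $J$, let $U'\Subset U$ and $\alpha\la{U'}\le e\le\alpha\la U$. Extend a state $s$ of $G(e)$ to intervals by taking suprema. In the identity
$$
\theta\la{U'}+\rho\la{U'}=\theta\la{U'}+\rho'\la{U'},
$$
all values of $s$ are finite, and $s(\rho\la{U'})=0$. So $s(\rho'\la{U'})=0$. By \ref{inf}(1), $\rho'(C_0(U'))\subset N(e)$.
\end{proof}

\begin{lem}\label{absorb}
Let $\theta$ be discrete, with $\alpha\la U\le c\,\theta\la U$ for some $c$ and all $U$. Let $\sigma=\bigoplus uq_u$ have finite spectrum, with $q_u\in J(Q(u,R))$. Then
$$
\theta\approx_{O(R)}\theta'\oplus\sigma,
$$
where $\theta'$ has finite spectrum, $\theta\la U\le2\,\theta'\la{U_R}$ and $\theta'\la U\le\theta\la{U_R}$. The right side is obtained from an $R$-partition of $\theta$ by splitting projections and moving points a distance $O(R)$.
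\end{lem}

\begin{proof}
Let $(a_v)$ be an $R$-partition of $\theta$. By \ref{inf}(2), $q_u=\sum_{|v-u|<2R}q_{uv}$ with projections $q_{uv}\in N(a_v)$. By \ref{inf}(1), $2\sum_uq_{uv}\le a_v$. Take $\theta'=\bigoplus v(a_v-\sum_uq_{uv})$.
\end{proof}

\begin{thm}\label{uniq}
Let $\phi,\psi:C(X)\to A_\omega$ be unital homomorphisms which both induce $\alpha$ on the Cuntz semigroup. Suppose that $\ind\phi=\ind\psi$ in $\prod_\omega K_0(E_r(I))$ for every $r>0$. Then $\phi$ and $\psi$ are approximately unitarily equivalent.
\end{thm}

\begin{proof}
Take $\theta,\rho,\rho'$ from \ref{common}. Fix $r>0$ and the $r$-grid. We show that
$$
z=\ind\rho-\ind\rho'\in K_0(E)
$$
is zero, using \ref{arith}.

Fix $K$, and let $\dt$ be given by \ref{thick}. The class $\ind\rho-\ind\rho'$ is defined in $\prod_\omega K_0(E_\dt(T_K))$. Its image in $\prod_\omega K_0(E_\dt(I))$ is $\ind\phi-\ind\psi=0$. By \ref{thick}(1), $z$ vanishes in $\prod_\omega K_0(E_r((T_K(e_v))_v))$.

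By continuity of $K_0$, the class $z$ comes from the family of ideals generated by some projections $w_v=(w_{v,n})\in N(e_v)$. It thus gives classes $z_n$ for the families generated by the $w_{v,n}$. Choose $K_n\to\infty$ along $\omega$ so slowly that $K_nw_{v,n}\le e_v$ and $z_n$ vanishes in $K_0(E_r((T_{K_n}(e_v))_v))$. Since $\prod_\omega T_{K_n}(e_v)\subset\wh N(e_v)$, formula \eqref{prod} gives $\wh z=0$.

Now let $\xi$ be a bundle on $S_r$, and let $a\in\cA(\xi|_{F_S})$. Modulo $N(e_S)$, both $\rho$ and $\rho'$ have spectrum in $F_S$. Therefore
$$
\theta\la a+\rho_*(\xi)=\alpha\la a=\theta\la a+\rho'_*(\xi)\quad\text{modulo }N(e_S).
$$
By \eqref{pair}, $\alpha\la a=\alpha\la a+\la{z,\xi}$. The uniqueness in \ref{delta} gives $\la{z,\xi}=0$.

So $z=0$, and $\ind\rho=\ind\rho'$ in $K_0(E_{4r}(J))$. By \ref{SU} and \ref{absorb},
$$
\phi\approx_{O(r)}\theta'\oplus\sigma\oplus\rho\approx_{O(r)}\theta'\oplus\sigma\oplus\rho'\approx_{O(r)}\psi.
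$$
Since $r$ is arbitrary, the theorem follows.
\end{proof}

\section{Homomorphisms from $C(X)$}

\begin{df}\label{Dloc}
An element $\kappa=(\kappa_r)$ of $\varprojlim_{r\to0}K_0(E_r(I))$ is \emph{compatible} with $\alpha$ if
$$
\la{\kappa_r,\xi}=\alpha(\xi|_F)\quad\text{in }K_0(A/I(\R^d\setminus F))
$$
whenever $F\subset X$ is closed and $\xi$ is a bundle on an open set containing $F_r$. By naturality of the pairing, it suffices to check this for small $r$.
\end{df}

The first approximation to $\alpha$ is obtained by the inductive argument used for submodular set functions; compare \cite{Fr}.

\begin{lem}\label{zero}
For any $\dt>0$ there is a commuting tuple $\theta$ in $A$, with unit $1$ and finite spectrum, such that $\theta\la U\le\alpha\la{U_\dt}$ and $\alpha\la U\le\theta\la{U_\dt}$ for all open $U$.
\end{lem}

\begin{proof}
Let $V$ be a nonempty finite set. Let $F(S)$, for $S\subset V$, be intervals in $K_0(A)$ with $0\in F(\emptyset)$ and
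$$
F(S\cup T)+F(S\cap T)\subset F(S)+F(T).
$$
We claim that for each $g\in F(V)$ there are $a_v\in K_0(A)$ with $a(V)=g$ and $a(S)\in F(S)$ for all $S$.

This is clear if $|V|=1$. Otherwise fix $v$, and write $g=a_v+g'$ with $a_v\in F(\{v\})$ and $g'\in F(V\setminus\{v\})$. For $S\subset V\setminus\{v\}$ put
$$
F'(S)=F(S)\cap\big(F(S\cup\{v\})-a_v\big).
$$
This is an interval, by interpolation. Addition of an interval distributes over finite intersections of intervals. So $F'(S)+F'(T)$ is an intersection of four sums, and each of them contains $F'(S\cup T)+F'(S\cap T)$. Also $0\in F'(\emptyset)$ and $g'\in F'(V\setminus\{v\})$. The claim follows by induction.

Apply it with $V=\dt\Z^d\cap X_\dt$, $F(S)=\alpha\la{S_\dt}$ and $g=1$. Then $a_v=1-a(V\setminus\{v\})\ge0$, and $\theta=\bigoplus va_v$ satisfies the first inequality. For $S=V\setminus U_\dt$, the sets $U$ and $S_\dt$ are disjoint. Hence $\alpha\la U+a(S)\le1$, which is the second inequality.
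\end{proof}

\begin{lem}\label{SE}
Let $\bJ=(J_v)_{v\in V}$ be a finite family of ideals of $B$, and let $z\in K_0(E_r(\bJ))$. Put $B'=B_\omega$ and $\bJ'=((J_v)_\omega)_v$. Then there are commuting tuples $\rho$ and $\sigma$ in $B'$, with $\sigma$ discrete, which map $C_0(U)$ into $\bJ'(U_{2r})$ for all $U$ and satisfy
$$
\ind\rho-\ind\sigma=z\quad\text{in }K_0(E_{3r}(\bJ')).
$$
\end{lem}

\begin{proof}
Let $\Omega\supset V_{3r}$ be an open cube centered at $0$. For each $m$, choose finitely many $f_u\ge0$ ($u\in\frac rm\Z^d$), supported in $Q(u,r/m)$, with $\sum f_u^2=1$ on $\Omega$. Compose the homomorphism $h\mapsto(f_uhf_{u'})_{u,u'}$ with a sufficiently multiplicative map from \ref{voic}. We obtain asymptotically multiplicative completely positive contractions $\tau_m$ from $C_0(\Omega)$ into matrix algebras, which send $b$ to $1$. The maps $\tau_m\otimes\id_B$ define a homomorphism $\Phi:C_0(\Omega,B)\to B'$. With $\Theta=(\diag(u))_m$,
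$$
g(\Theta)\Phi(h)=\Phi(gh)\qquad(g\in C_0(\R^d)).
$$

Let $D_m$ be the algebra of block matrices whose $(u,u')$ block has entries in $\bJ(Q(u,2r))\cap\bJ(Q(u',2r))$. Let $D$ be the commutant of $\Theta$ in $\prod_\omega D_m$. Then $\Phi(E_r(\bJ))\subset D$, and $g(\Theta)D\subset\bJ'(U_{2r})$ for $g\in C_0(U)$. The block diagonal projections provide an approximate unit for $D$. So $\Phi_*z=[p]-k[q]$, where $p$ is a projection over $D$ and $q$ is block diagonal. Put $\rho=\Theta p$ and $\sigma=(\Theta q)^{\oplus k}$.

It remains to compute the index. Define
$$
\mu:C_0(Q(0,r))\otimes D\to E_{3r}(\bJ'),\qquad\mu(g\otimes y)(s)=g(s-\Theta)y.
$$
Then $\ind\rho-\ind\sigma=\mu_*(b\times\Phi_*z)$. We have $\mu\circ(\id\otimes\Phi)=(\id\otimes\Phi)\circ\nu$, where
$$
\nu:C_0(Q(0,r))\otimes E_r(\bJ)\to E_{2r}(\bJ)\otimes C_0(\Omega),\qquad\nu(g\otimes h)(s,t)=g(s-t)h(t),
$$
and $\Phi$ acts in the variable $t$. The two homotopies
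$$
g(s-t)h(t+\lambda(s-t)),\qquad g(\lambda s-t)h(s)\qquad(0\le\lambda\le1)
$$
connect $\nu$ to $g\otimes h\mapsto h(s)g(-t)$. Since $d$ is even, $\nu_*(b\times z)=z\times b$. Since the $\tau_m$ send $b$ to $1$, we get $(\id\otimes\Phi)_*(z\times b)=z$.
\end{proof}

\begin{lem}\label{local}
Let $\kappa$ be compatible with $\alpha$. Let $\eta,s>0$, and let $\mathcal F$ be a finite set of continuous positive matrix functions on $\R^d$. Then there is a commuting tuple $\phi$ with unit $1$, in some ultrapower $A_{\omega'}$, satisfying the following.
\begin{enumerate}
\item $\phi(C_0(U))\subset I(U_s)_{\omega'}$ for all $U$, and $\ind\phi=\kappa_{2s}$ in $\prod_{\omega'}K_0(E_{2s}(I))$.
\item $\alpha\la{a_\eta}\le\phi\la a$ and $\phi\la{a_\eta}\le\alpha\la a$ for all $a\in\mathcal F$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r>0$ be small in terms of $\eta$, $s$ and $\mathcal F$, and take the $r$-grid.

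\emph{Step 1: the integral class.} Let $\dt_n$ be given by \ref{thick} for $K=n$ and radius $1/n$. Let $\theta_n$ be given by \ref{zero} for $\dt_n/4$. We claim that $\kappa_{\dt_n}-\ind\theta_n$ is balanced.

Given an ideal $P$, let $F$ be the smallest closed set with $I(\R^d\setminus F)\subset P$. If $E_{\dt_n}(I)$ is supported in $W$ modulo $P$, then $F_{\dt_n}\subset W$. Let $W'$ be clopen in $W$. The sets $F\cap W'$ and $F\setminus W'$ are at distance at least $2\dt_n$. So \ref{zero} gives $\theta_n\la{W'}=\alpha\la{W'}$ modulo $P$. By \eqref{pair} and compatibility, the claim follows.

By \ref{thick}(2), there is $z_n\in K_0(E_{1/n}(T_n))$ with
\begin{equation}\label{zn}
z_n=\kappa_{1/n}-\ind\theta_n\quad\text{in }K_0(E_{1/n}(I)).
\end{equation}
By \eqref{prod}, the $z_n$ define $\wh z\in K_0(\wh E)$. The tuple $\theta=(\theta_n)$ is discrete, and $\theta\la U=\alpha\la U$ for all $U$.

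\emph{Step 2: the coherent family.} Apply \ref{delta} to $\alpha$, $\Cu(\theta)$, $U_S$ and $e_S$. For a bundle $\xi$ on $S_r$, put $\Delta_S(\xi)=\Delta(\xi|_{F_S})$. By the uniqueness in \ref{delta}, this is additive and coherent. We show that
\begin{equation}\label{agree}
\Delta_S(\xi)=\la{\wh z,\xi}\quad\text{modulo }\wh N(e_S).
\end{equation}

Fix $K$. Choose disjoint shells $Z_i=\{x:c_i<{\rm dist}(x,F_S)<c_i'\}$, for $1\le i\le K$, with $0<c_i<c_i'<r$. Put $P_i=T_K(e_S)+I(Z_i)$. Since $Z_i\cap X\subset U_S$, formula \eqref{cap} gives $\bigcap_iP_i=T_K(e_S)$.

Let $a_i=f_i\xi$, where $f_i$ is a function of the distance to $F_S$ which falls from $1$ to $0$ within the middle third of $Z_i$. Off that middle third, $a_i$ is a bundle $\xi_i$. For large $n$, and modulo $P_i$, the algebra $E_{1/n}(T_n)$ is supported where $\xi_i=\xi$, and $E_{1/n}(I)$ is supported where $\xi_i$ is defined. By \eqref{zn}, \eqref{pair} and compatibility,
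$$
\la{z_n,\xi}=\la{z_n,\xi_i}=\alpha\la{a_i}-\theta_n\la{a_i}\quad\text{modulo }P_i.
$$
Since $a_i\in\cA(\xi|_{F_S})$, the two sides of \eqref{agree} agree modulo each $(P_i)_\omega$. So they agree modulo $T_K(e_S)_\omega$. As this holds for every $K$, their difference lifts to $\prod_\omega K_0(T_{K_n}(e_S))$ for some $K_n\to\infty$. This proves \eqref{agree}.

\emph{Step 3: the tuple $\phi$.} By \ref{arith}, there is $z\in K_0(E)$ with image $\wh z$ and $\la{z,\cdot}=\Delta$. Take $\rho$ and $\sigma$ in $B'=(A\otimes\mathcal K)_{\omega'}$ from \ref{SE}, where $\omega'=\omega\otimes\omega$. From now on $N$ and $J$ are formed in $B'$. By \ref{inf}(1), the new $N(e)$ contains the ultrapower of the old one. Thus $\rho$ and $\sigma$ map $C_0(U)$ into $J(U_{5r})$.

Apply \ref{absorb} to an $r$-partition of $\sigma$, to get $\theta\approx_{O(r)}\theta'\oplus\sigma$. Put $\phi=\theta'\oplus\rho$. Then
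\begin{equation}\label{near}
\phi\oplus\sigma\approx_{O(r)}\theta\oplus\rho,\qquad\alpha\la U\le2\,\phi\la{U_{O(r)}}.
\end{equation}
Moving points along straight lines joins $\theta$ to a copy of $\theta'\oplus\sigma$, through commuting tuples which map $C_0(U)$ into $I(U_{O(r)})_{\omega'}$. Hence, at radius $O(r)$,
$$
\ind\phi=\ind\theta+z=\kappa,
$$
by \eqref{zn}. This gives (1). Pairing with the trivial line bundle on $\R^d$ gives $[\phi(1)]=[1]$. So we may assume that $\phi(1)=1$.

\emph{Step 4: the Cuntz classes.} Fix $a\in\mathcal F$. Put $\gamma=\eta/100$, $t_1=\eta/3$ and $t_2=2\eta/3$. For $t=t_j$, let $Z$ be the closed set of points $x$ at which $a(x)$ has an eigenvalue in $[t-2\gamma,t+2\gamma]$. Off $Z$, let $\xi$ be the spectral projection of $a$ for $(t,\infty)$. Put
$$
S=\{v\in V:Q(v,10r)\cap Z=\emptyset\},\qquad N_j=N(e_S).
$$
Then $a_t\in\cA(\xi|_{F_S})$. Modulo $N_j$, the spectra of $\rho$ and $\sigma$ lie in the closure of $S_{2r}$. So $\Delta_S(\xi)=\rho_*(\xi)-\sigma_*(\xi)$ by \eqref{pair}, and
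$$
\alpha\la{a_t}+\sigma_*(\xi)=(\theta\oplus\rho)\la{a_t}\quad\text{modulo }N_j.
$$
For small $r$, \eqref{near} shows that $(\theta\oplus\rho)(a)$ is within $\gamma$ of a conjugate of $(\phi\oplus\sigma)(a)$. Also $\sigma\la{a_{t\pm\gamma}}=\sigma_*(\xi)$ modulo $N_j$. Cancelling this projection gives
\begin{equation}\label{level}
\phi\la{a_{t_j+\gamma}}\le\alpha\la{a_{t_j}}\le\phi\la{a_{t_j-\gamma}}\quad\text{modulo }N_j.
\end{equation}

Let $h_j\ge0$ be a function which is nonzero exactly on $(t_j-4\gamma,t_j+4\gamma)$. For small $r$, the matrix $h_j(a(x))$ is nonzero at all points $x$ within $O(r)$ of $V\setminus S$. So $e_S$ lies in the ideal generated by $\alpha\la{h_j(a)}$. By \eqref{near}, it also lies in the ideal generated by $\phi\la{h_j(a)}$.

Let $(\mu,\nu)$ be either $(\alpha,\phi)$ or $(\phi,\alpha)$. By what we have just shown and \ref{inf}(2), there are projections
$$
f_1\le\nu\la{h_1(a)},\qquad f_2\le\mu\la{h_2(a)}\qquad\text{with }N_j\subset N(f_j).
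$$
Let $p\le\mu\la{a_\eta}$ be a projection. We have
$$
p+f_2\le\mu\la{a_{t_1+\gamma}},\qquad f_1+\nu\la{a_{t_2-\gamma}}\le\nu\la a.
$$
So \eqref{level}, used at both levels, gives projections $q\le\nu\la a$ and $w_j\in N_j$ with
$$
p-q\le w_1-f_2,\qquad p-q\le w_2-f_1.
$$
Put $f=f_1+f_2$, and interpolate:
$$
p-q,\ -f\ \le\ g\ \le\ w_1-f_2,\ w_2-f_1.
$$
Then $g\in G(f)$ and $2g\le w_1+w_2-f$. Every state of $G(f)$ is therefore at most $-1/2$ on $g$. By \ref{facts}(e), $g\le0$. Hence $p\le q\le\nu\la a$, which proves (2).
\end{proof}

\begin{thm}\label{TX}
Let $X\subset\R^d$ be compact and let $A\in\cR$ be unital. Let $\alpha:\Cu(C(X))\to\Cu(A)$ be a Cu-morphism with $\alpha(1)=1$, and let $\kappa\in\varprojlim K_0(E_r(I))$ be compatible with $\alpha$. Then there is a unital homomorphism $\phi:C(X)\to A$ with
$$
\Cu(\phi)=\alpha\quad\text{and}\quad\ind\phi=\kappa.
$$
It is unique up to approximate unitary equivalence.
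\end{thm}

\begin{proof}
Uniqueness follows from \ref{uniq}, applied to constant sequences.

For existence, fix a closed cube $\Omega\supset X_1$. Choose a countable set of positive matrix functions, dense over $\Omega$ in each matrix size and closed under $a\mapsto a_t$ for rational $t>0$. Apply \ref{local} with $\eta=s=1/m$ and with finite sets exhausting this set. Lift the $m$-th tuple to unital completely positive maps $C(\Omega)\to A$, and select one coordinate $L_m$.

The selection can be made so that the following hold. First, the $L_m$ are asymptotically multiplicative. Second, each Cuntz inequality from \ref{local}(2) eventually holds, in the form with margins described in \ref{ultra}. Third, for each rational $r>0$, the map $\id\otimes L_m$ sends a fixed representative of $\beta_{r/2}$ arbitrarily close to a representative of $\kappa_r$ over $E_r(I)$, for all large $m$. Consequently every subsequence of $(L_m)$ defines a unital homomorphism $C(X)\to A_\omega$ which induces $\alpha$ and has local index $\kappa$.

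Let $x^{(m)}$ be the image of the coordinate tuple under $L_m$. This sequence is Cauchy for the distance between unitary orbits, since otherwise two subsequences would contradict \ref{uniq}. After passing to a subsequence and conjugating by unitaries, it converges in $A$. The limit defines the required $\phi$.
\end{proof}

\section{AH-algebras}

We now relate the local index to the invariant of Definition \ref{Dinv}.

\begin{lem}\label{yoneda}
Let $X\subset\R^d$ be compact and let $(\alpha,\kappa)\in KLC(C(X),A)$. Then $(\kappa(\beta_r))_r$ is compatible with $\alpha$ in the sense of \ref{Dloc}, and it determines $\kappa$.
\end{lem}

\begin{proof}
Note that $\alpha\fa_r=E_r(I)$. Multiplication by a $K$-class of the parameter space is an exterior product followed by restriction to a diagonal, so $\kappa$ commutes with it.

Let $F\subset X$ be closed, and let $\xi$ be a bundle near $\overline{F_r}$. The restriction of $\fa_r$ to $\R^d\times F$ can be regarded as a subquotient over the compact parameter space $\overline{F_r}$. Applying $\kappa$ to \eqref{thom} gives
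$$
\la{\kappa(\beta_r),\xi}=\kappa[\xi|_F]=\alpha(\xi|_F).
$$
This is the first assertion.

Next let $W\subset Z\times X$ be open and let $y\in K_0(C_0(W))$. The class $y$ comes from a relatively compact open subset of $W$. By continuity of $K$-theory, it extends, for small $r$, to a class $\xi\in K_0(C_0(L))$ with $L$ open in $Z\times\overline{X_r}$. We may arrange that $(z,t)\in L$, $x\in X$ and $|t-x|<r$ together imply $(z,x)\in W$. The homotopy $t\mapsto x+\lambda(t-x)$ in the argument of $\xi$ gives
$$
\xi\cdot\beta_r=b\times y\quad\text{in }K_0(C_0(\R^d\times W)).
$$
So $b\times\kappa(y)=\xi\cdot\kappa(\beta_r)$. This determines $\kappa$ on ideals.

For $\fb\subset\fa$, consider the ideal $\{f\in C_0((0,1]\times\R,\fa):f(1,\cdot)\in C_0(\R,\fb)\}$. It maps onto $C_0((0,1)\times\R)\otimes\fa/\fb$ with contractible kernel. By naturality and Bott periodicity, $\kappa$ is determined on subquotients as well.
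\end{proof}

\begin{thm}\label{MT}
Let $C$ be a unital AH-algebra and let $A\in\cR$ be unital. Then
$$
\Lambda:{\rm Hom}_{au}(C,A)\to KLC(C,A)
$$
is a bijection.
\end{thm}

\begin{proof}
For $C=C(X)$ with $X\subset\R^d$, combine \ref{TX} and \ref{yoneda}.

Next let $C=PM_k(C(X))P$, where $P$ is nowhere zero. Some $M_l(C)$ contains a full projection $e$ with $eM_l(C)e\cong C(X)$. Given $(\alpha,\kappa)$, choose a projection $f\in M_l(A)$ of class $\alpha(e)$. It is full, and $A'=fM_l(A)f$ lies in $\cR$.

By cancellation, amplification and restriction to corners give a bijection between two sets of approximate unitary equivalence classes: unital homomorphisms $C\to A$ sending $[e]$ to $[f]$, and unital homomorphisms $C(X)\to A'$ sending the class of $1_C$ to the class of $1_A$. Passing to a full corner preserves the Cuntz semigroup, the ideals and all the $K$-groups in \ref{Dinv}. So the theorem holds for this $C$.

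In general, $C$ is the closure of an increasing union of unital subalgebras $C_n$ of the form just treated. Restrict $(\alpha,\kappa)$ to $C_n$, replacing each ideal of $C_0(Z,C_n)$ by the ideal it generates in $C_0(Z,C)$. This gives compatible pairs $(\alpha_n,\kappa_n)$. They determine $(\alpha,\kappa)$, because $\Cu$ and $K_0$ are continuous and every ideal $\fa$ is the closure of $\bigcup_n\fa\cap C_0(Z,C_n)$.

If $\Lambda(\phi)=\Lambda(\psi)$, then $\phi$ and $\psi$ are approximately unitarily equivalent on each $C_n$, and hence on $C$. For surjectivity, realize $(\alpha_n,\kappa_n)$ by $\phi_n:C_n\to A$. Then $\phi_{n+1}|_{C_n}$ is approximately unitarily equivalent to $\phi_n$. After successive conjugations, the $\phi_n$ converge pointwise to a unital homomorphism $\phi:C\to A$. Its restriction to $C_n$ is approximately unitarily equivalent to $\phi_n$. Therefore $\Lambda(\phi)=(\alpha,\kappa)$.
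\end{proof}

\begin{rem}\label{full}
Suppose that $\alpha(I)=A$ for every nonzero ideal $I$ of $C$. Then $\alpha\fa/\alpha\fb=C_0(L,A)$, where $L=\{z:\fa_z\ne0,\ \fb_z=0\}$, and there is a restriction map $\fa/\fb\to C_0(L,C)$. So each element of $KK(C,A)$ gives an element of $KL_\alpha(C,A)$.

The unitization of $C_0(L)$ is an inductive limit of algebras of functions on finite complexes. Each of these is $KK$-equivalent to a finite direct sum of the coefficient algebras of total $K$-theory. By \cite{DL}, the resulting family therefore depends only on the class in $KL(C,A)$, and it determines that class. In particular, for full homomorphisms $[\phi]$ carries the same information as the usual $KL$-class.
\end{rem}

The following special case contains the main theorem of \cite{Lin09}. Here $QT(A)$ is the simplex of normalized $2$-quasitraces, which equals $T(A)$ when $A$ has tracial rank zero.

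\begin{cor}\label{simple}
Let $C$ be a unital AH-algebra. Let $A$ be a unital, separable, simple, infinite dimensional $C^*$-algebra with real rank zero, stable rank one and weakly unperforated $K_0(A)$. Then the approximate unitary equivalence classes of unital monomorphisms $C\to A$ correspond bijectively to the pairs $(\kappa,\lambda)$ such that:
\begin{enumerate}
\item $\kappa\in KL(C,A)$ is unital and strictly positive on $K_0$;
\item $\lambda$ is a continuous affine map from $QT(A)$ to the faithful tracial states of $C$;
\item $\lambda(\tau)(p)=\tau(\kappa[p])$ for all $\tau$ and all projections $p$ over $C$.
\end{enumerate}
\end{cor}

\begin{proof}
The non-compact elements of $\Cu(A)$ correspond, through their ranks, to the strictly positive lower semicontinuous affine functions on $QT(A)$ (see \cite{Pe}). A projection lies below such an element exactly when its rank is everywhere strictly smaller.

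Given $(\kappa,\lambda)$, put $\alpha\la a=\kappa[p]$ if $a$ is Cuntz equivalent to a projection $p$. Otherwise let $\alpha\la a$ be the non-compact element of rank $\tau\mapsto d_{\lambda(\tau)}(a)$. In this second case $0$ is an accumulation point of the spectrum of $a$. So faithfulness gives $d_{\lambda(\tau)}(a_\eta)<d_{\lambda(\tau)}(a)$ for all $\eta>0$. With this strict inequality, the above description shows that $\alpha$ is a Cu-morphism, and that every monomorphism inducing $(\kappa,\lambda)$ induces $\alpha$.

Compatibility of $\alpha$ with the family of \ref{full} is a condition only at the ideal $0$, where it holds by construction. Now apply \ref{MT} and \ref{full}.
\end{proof}

We turn to the necessity of the unperforation condition. The obstruction comes from $K$-theory with coefficients in $\Z/p\Z$.

\begin{prop}\label{nec}
Let $A$ be a unital $C^*$-algebra of real rank zero and stable rank one with no elementary subquotients. Suppose that $K_0(A)$ has no $p$-torsion for infinitely many primes $p$. If $\Lambda$ is injective on ${\rm Hom}_{au}(C(X),A)$ for every three-dimensional finite CW complex $X$, then $A\in\cR$.
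\end{prop}

\begin{proof}
Let $a,a'\in K_0(A)_+$ satisfy $(k+1)a\le ka'$, and put $x=a'-a$. We must show that $x\ge0$, and may assume $a'\neq0$. Since $kx\ge0$ and $(k+1)x\ge a'$, we have $nx\ge a'$ for all large $n$. Choose a prime $p$ such that $px\ge a'$ and $K_0(A)$ has no $p$-torsion.

By \ref{facts}(d), $px=\sum n_jf_j$ with integers $n_j\ge1$ and orthogonal nonzero projections $f_j\in A$. Put $f=\sum f_j$, and note that $x\in K_0(fAf)$. Elliott and R{\o}rdam \cite{ER} showed that a unital $C^*$-algebra of real rank zero with no finite dimensional quotient contains a simple infinite dimensional AF-algebra unitally. Choose such algebras $D_j\subset f_jAf_j$, and put $D=\bigoplus D_j$.

Let $M$ be the two-dimensional mod $p$ Moore space with its base point removed. Let $X$ be the one-point compactification of $M\times(0,1)$. Then $K_0(C(X))=\Z$ and $K_1(C(X))=\Z/p\Z$. Fix a unitary $u\in1+M_l(C_0(M\times(0,1)))$ generating $K_1$, and a path $\gamma$ of finite length from $u^p$ to $1$ in the same group.

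Let $\phi:C(X)\to D$ be a unital homomorphism. Choose a path $\zeta_\phi$ from $1$ to $\phi(u)$. Let $g_\phi\in K_0(D)$ be the class of the loop formed by the pointwise power $\zeta_\phi^p$ followed by $\phi(\gamma)$. By the mapping cone description of the UCT, the residue of $g_\phi$ is the component of the $KK$-class of $\phi$ in
$$
{\rm Ext}(\Z/p\Z,K_0(D))=K_0(D)/pK_0(D).
$$

Fix a probability measure $\mu$ on $X$ with full support. Apply \ref{simple} to each $D_j$. We get unital homomorphisms $\phi,\psi:C(X)\to D$ which induce $\mu$ for every trace, and for which
\begin{equation}\label{ext}
g_\phi-g_\psi=\sum n_j[1_{D_j}]-py\quad\text{for some }y\in K_0(D).
\end{equation}
They agree on the Cuntz semigroup, by the proof of \ref{simple}. As maps into $fAf$ they are full. They have the same $KK$-class there, since $\sum n_jf_j=px$. Add evaluation at $\infty$ on $1-f$ to both. By \ref{full} and the hypothesis, the resulting maps are approximately unitarily equivalent in $A$.

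Reparametrize so that $u-1$ and $\gamma-1$ are supported in $W=M\times(0,\dt)$. This changes neither $l$, nor the length of $\gamma$, nor the residues of $g_\phi$ and $g_\psi$. Let $H_\phi,H_\psi\subset D$ be the hereditary subalgebras generated by the images of $C_0(W)$. They are AF, so we can choose $\zeta_\phi$ and $\zeta_\psi$ of length less than $4$ in $1+M_l(H_\phi)$ and $1+M_l(H_\psi)$. Let $y$ be as in \eqref{ext} for these choices.

Choose a unitary $w\in A$ such that $w\phi(\cdot)w^*$ is close to $\psi$ on $u$ and $\gamma$. Let $h\in K_0(A)$ be the class of the loop formed by $w\zeta_\phi w^*$, a short geodesic, and the reverse of $\zeta_\psi$. Then $g_\phi-g_\psi=ph$ in $K_0(A)$. By \eqref{ext} and the absence of $p$-torsion,
$$
x=y+h.
$$

A loop of length at most $L$ in $U(M_l(H))$, with $H$ unital, has class between $-L'[1_H]$ and $L'[1_H]$, where $L'$ depends only on $L$ and $l$. Otherwise, a sequence of counterexamples parametrized by arc length would give a loop over the product algebra whose class is not a difference of projections.

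Our three loops have length bounded independently of $\dt$. The first two lie over $H_\phi$ and $H_\psi$. The third lies over the hereditary subalgebra generated by $wH_\phi w^*$ and $H_\psi$. Using approximate units of projections, we find $e\in K_0(D)_+$ with $e\le\phi\la W+\psi\la W$ such that
$$
\pm g_\phi,\ \pm g_\psi\le L'e\ \text{ in }K_0(D),\qquad -h\le L'e\ \text{ in }K_0(A).
$$
For every tracial state $\tau$ of $D$, we have $\tau(e)\le2\mu(W)$ and, by \eqref{ext},
$$
p\,\tau(y)\ge1-4L'\mu(W).
$$
Since $\mu(W)\to0$ as $\dt\to0$, a small $\dt$ gives $\tau(y)>L'\tau(e)$ for all $\tau$. Then $y\ge L'e$ in $K_0(D)$. Hence $x=y+h\ge0$.
\end{proof}

Theorem \ref{MT} and Proposition \ref{nec} together give the following characterization.

\begin{thm}\label{Tiff}
Let $A$ be a unital $C^*$-algebra of real rank zero and stable rank one with no elementary subquotients. Suppose that $K_0(A)$ has no $p$-torsion for infinitely many primes $p$. Then the following are equivalent.
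\begin{enumerate}
\item $\Lambda:{\rm Hom}_{au}(C,A)\to KLC(C,A)$ is bijective for every unital AH-algebra $C$.
\item $\Lambda$ is injective whenever $C=C(X)$ and $X$ is a three-dimensional finite CW complex.
\item The semigroup of projections of $A$ is almost unperforated.
\end{enumerate}
\end{thm}

\end{document}
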